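\documentclass[aps, 12pt, amsfonts, amsmath, amssymb, nofootinbib]{revtex4}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fld}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\feyn}{\mathbf{F}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oG}{\mathcal{G}}
\newcommand{\oF}{\mathcal{F}}
\newcommand{\oR}{\mathcal{R}}
\newcommand{\oQC}{\mathcal{QC}}
\newcommand{\oQO}{\mathcal{QO}}
\newcommand{\oQOC}{\mathcal{QOC}}
\newcommand{\oEnd}[1]{\mathcal{E}_{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Nb}{\overline{\mathcal{N}}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\co}{\mathbf{o}}
\newcommand{\dsc}{\mathfrak{d}}
\newcommand{\ann}{\mathfrak{a}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\cyc}[1]{(\!(#1)\!)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
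\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The quantum open-closed homotopy algebra\\ and moduli spaces of bordered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to quasi-isomorphism and in all genera, the Feynman transform which governs quantum open-closed homotopy algebras.
If the disc with one closed end is admitted as a vertex, it computes the entire rational homology of the moduli spaces of bordered Riemann surfaces, compatibly with open and closed sewing.
Without this vertex, the positive weight part of $H^*_c(\M_{g,n})$ appears.
An explicit algebra shows that the resulting action of homology need not extend to the moduli spaces of closed surfaces.
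\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article continues the work \cite{DJM} by Doubek, Jur\v co and M\"unster.
Extending Markl's treatment \cite{Markl} of closed strings, they introduced a $2$-coloured modular operad $\oQOC$, spanned by the topological types of surfaces with open and closed ends.
The algebras over its Feynman transform $\feyn\oQOC$ are called quantum open-closed homotopy algebras.
Using Barannikov's theory \cite{Barannikov}, they identified these algebras with the solutions of the open-closed master equation of Zwiebach \cite{Zwiebach}.
They also defined an extension $\oQOC'$ in which the disc with a single closed end is a vertex, as it is in string field theory.

Their theorem gives generators and relations.
It does not say of which structure a quantum open-closed homotopy algebra is the homotopy version.
For $L_\infty$ and $A_\infty$ algebras, one answers this question by computing the cohomology of the governing operad.
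Here we do so for $\feyn\oQOC$ and $\feyn\oQOC'$, and we find geometric operads of which they are minimal models.

There is a natural candidate.
String vertices give a morphism from the Feynman transform to chains on the moduli spaces of Riemann surfaces \cite{Zwiebach,HVZ,KWZ}.
The best one could hope for is that this morphism is a quasi-isomorphism.
For closed surfaces this is false: by Chan, Galatius and Payne \cite{CGP1,CGP2}, the Feynman transform sees only the weight zero part $W_0H^*_c(\M_{g,n})$.
We show that it is true as soon as the surface has a boundary.

Let $s$ be a stable type of genus $g$, with $n$ closed ends and $b$ boundary components, of which $b_0$ carry no open end.
Let $\M_s$ be the moduli space of smooth surfaces of this type and $d$ its dimension.
Theorem \ref{THMPrime} says that for $b\geq1$ the string vertices induce isomorphisms
$$H^k(\feyn\oQOC'(s))\cong H^k_c(\M_s)\cong H_{d-k}(\M_s;\ori).$$
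So although $\oQOC'$ records only the connected components of the moduli spaces, its Feynman transform recovers their whole rational homology, together with the sewing operations.
For the stable operad, Theorem \ref{THMStable} gives
\begin{equation}\label{EQTable}
H^k(\feyn\oQOC(s))\cong
\begin{cases}
W_0H^k_c(\M_{g,n}) & \text{if } b=0,\\
H^k_c(\M_s) & \text{if } 0=b_0<b,\\
0 & \text{if } 0<b_0<b,\\
\big(H^{k-1}_c(\M_{g,n+b})/W_0\big)^{\Sigma_b} & \text{if } 0<b_0=b.
\end{cases}
\end{equation}
Both results come from quasi-isomorphisms of twisted modular operads.
They add a geometric description of quantum open-closed homotopy algebras to the two algebraic ones of \cite{DJM} (Theorem \ref{THMAlgebras}).

One might still hope that every such algebra can be extended to an algebra over the full operad of moduli spaces, by choosing the missing closed operations suitably.
Theorem \ref{THMCounter} disproves this.
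We also find that the modular operad of stable bordered surfaces is not formal, unlike that of stable curves \cite{GNPR}.
\bigskip

Several parts of the picture were known.
The case $b=0$ of \eqref{EQTable} is the theorem of \cite{CGP1,CGP2}.
For the purely open operad $\oQO$, the Feynman transform is a complex of stable ribbon graphs, which Barannikov \cite{Barannikov} and Hamilton \cite{Hamilton} related to the singular compactifications of Kontsevich and Looijenga.
In genus zero with one boundary component, Hoefel \cite{Hoefel} expressed the cohomology of the Kajiura--Stasheff operad \cite{KS} through the homology of the Swiss-cheese operad; see also \cite{HL}.
Theorem \ref{THMPrime} is the counterpart of his result for all $g$ and $b$.
The operad $\oQOC$ itself was presented by generators and relations by Doubek and Markl \cite{DM}.

The closest earlier work is Costello's \cite{Costello}.
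He showed that the ribbon graphs built from discs with at most one closed end compute the homology of $\M_s$, compatibly with open sewing.
These graphs span a small subcomplex of $\feyn\oQOC'(s)$, and this family of subcomplexes is not preserved by closed sewing.
His retraction of the moduli space onto its boundary is our main geometric input.
What we add is the treatment of all the other vertices and of the closed edges, the comparison of the $2$-coloured operads, and the computation for $\oQOC$.
\bigskip

Finally, a few words on the method.
As in the closed case treated by Getzler and Kapranov \cite{GK}, our model for the chains on the open moduli spaces is the Feynman transform of the compactified ones.
The string vertices are then induced by the map from a space to its set of components.
We filter both sides by the number of open edges.
What remains on the combinatorial side is acyclic, discs excepted, because a boundary component can be split off along a parallel curve.
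What remains on the geometric side is acyclic, with the same exceptions, by Costello's retraction.
Apart from standard topology and Teichm\"uller theory, the cohomology computations use only the results quoted as Theorems \ref{THMLiu}, \ref{THMCostello} and \ref{THMClosed}.

\section{Conventions and notation}

\begin{enumerate}
\item $\fld$ is a field of characteristic $0$, and (co)homology has coefficients in $\fld$. Taking invariants or coinvariants of a finite group is therefore exact.
\item Differentials have degree $+1$. The linear dual of $V$ is $V^{\#}$. The normalized singular chains $S_*(Y)$ of a space $Y$ are placed in degrees $\leq0$.
\item $[j]=\{1,\ldots,j\}$. For a finite set $I$, $\det I$ is the top exterior power of $\fld^I$, placed in degree $-|I|$.
\item All filtrations are finite. A filtered map which is a quasi-isomorphism on the associated graded complexes is thus a quasi-isomorphism.
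\item Moduli spaces are coarse, except when we call them orbifolds. The orientation local system of an orbifold is $\ori$, and $W$ is the weight filtration.
\item Modular operads are $2$-coloured, as in \cite{DJM}. In a twisted modular operad, the compositions $\circ$ and the contractions $\xi$ have degree $+1$ and anticommute.
\end{enumerate}

\section{Modular operads, Feynman transform and moduli spaces}

\subsection{\texorpdfstring{The modular operads $\oQOC$ and $\oQOC'$}{The modular operads QOC and QOC'}}

\begin{definition}
Let $O$ and $C$ be finite sets, whose elements are called open and closed ends.
A \emph{type} $s=\{\co_1,\ldots,\co_b\}^g_C$ consists of an integer $g\geq0$ and an unordered partition of $O$ into $b\geq0$ cyclically ordered subsets, called cycles.
Cycles may be empty, and $b_0$ is the number of empty ones.
Put
$$e(s):=2g-2+b+|C|,\qquad w(s):=2e(s)+|O|,\qquad G(s):=2g+b+\tfrac12|C|-1.$$
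The type is \emph{stable} if $w(s)>0$.
It is \emph{admissible} if it is stable, or the disc $\dsc=\{\emptyset\}^0_{\{c\}}$, or the annulus $\ann=\{\emptyset,\emptyset\}^0_\emptyset$.
\end{definition}

A type represents an oriented surface of genus $g$ with $b$ boundary components, interior marked points $C$ and boundary marked points $O$.
Types are glued as follows.
Composition along closed ends unites the two collections of cycles and adds the genera.
Contraction along closed ends raises $g$ by one.
Gluing open ends $a,a'$ in different cycles $\cyc{a,x_1,\ldots,x_k}$ and $\cyc{a',y_1,\ldots,y_l}$ replaces these by $\cyc{x_1,\ldots,x_k,y_1,\ldots,y_l}$; the genera add in a composition, and $g$ rises by one in a contraction.
Gluing open ends in one cycle $\cyc{a,x_1,\ldots,x_k,a',y_1,\ldots,y_l}$ splits it into $\cyc{x_1,\ldots,x_k}$ and $\cyc{y_1,\ldots,y_l}$ and preserves $g$.

The operad $\oQOC$ is spanned by the stable types, and $\oQOC'$ by the admissible ones \cite{DJM}.
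We index modular operads by types, so that $\oQOC'(s)=\fld$ for each admissible $s$.
The usual components are the sums over all $s$ with given $O$, $C$ and operadic genus $G$.

\begin{definition}
A \emph{cap} is a type with $g=0$, $b=1$ and $|C|=1$.
A stable type is \emph{elementary} if $g=0$, $b=1$ and $|C|\leq1$.
For $0\leq j\leq b_0$, the type $s^{(j)}$ is obtained from $s$ by replacing $j$ empty cycles by new closed ends labelled by $[j]$.
\end{definition}

Every cap is admissible, and every elementary type has an open end.
Since $w(s^{(j)})=w(s)$, the type $s^{(j)}$ is stable if $s$ is.
Directly from the definitions,
\begin{equation}\label{EQCaps}
\text{an admissible type with } C\neq\emptyset \text{ has } e\geq0, \text{ with equality only for caps.}
\end{equation}

\subsection{Feynman transform}

A \emph{graph of type} $s$ is a connected graph $\gamma$ with open and closed edges, whose legs are labelled by $O\sqcup C$.
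Each vertex $v$ carries an admissible type $s_v$ on its half-edges, and gluing along all edges must give $s$.
Isomorphisms preserve the decorations and fix the legs.
We have
$$w(s)=\sum_vw(s_v),\qquad G(s)=\sum_vG(s_v)+\dim H_1(\gamma),$$
and also $e(s)=\sum_ve(s_v)$ if all edges are closed.
On admissible types, $w$ and $G$ are nonnegative and $w+G\geq\frac12$.
Hence there are finitely many graphs of a given type, up to isomorphism.

For a dg modular operad $\oP$, the bar complex is
$$\BB\oP(s):=\bigoplus_{\gamma}\Big(\det\gamma\ot\bigotimes_v\oP(s_v)\Big)_{\Aut\gamma}.$$
Here $\gamma$ runs over the isomorphism classes of graphs of type $s$, and $\det\gamma$ is the determinant of the set of edges.
The differential is that of $\oP$ plus the alternating sum of the contractions of single edges.
If $\oP$ is given only on stable types, we put $\oP(\dsc)=\oP(\ann)=0$.

The \emph{Feynman transform} is $\feyn\oP(s):=\BB\oP(s)^{\#}$.
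It is a twisted modular operad, whose operations are dual to cutting an edge, and it is contravariant in $\oP$.
For $\oP$ with finite dimensional components it is the Feynman transform of \cite{GK,DJM}.\footnote{Multiplying all contractions $\xi$ by a nonzero constant preserves the axioms of a twisted modular operad. We use this freedom to match the normalization of \cite{DJM}.}
In particular, $\feyn\oQOC'(s)$ is spanned by the graphs of type $s$, and the degree of a graph is its number of edges.

Let $s$ be stable.
We distinguish three \emph{kinds} of edges.
An open edge has kind $H$.
A closed edge has kind $E$ if it ends at a vertex of type $\dsc$, and kind $X$ otherwise.
By additivity of $w$, no graph with an edge has type $\dsc$.
So the kind of an edge does not change when other edges are contracted.
For $\tau\subset\{X,E,H\}$, the graphs all of whose edges have kinds in $\tau$ therefore span a subcomplex
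$$\BB^\tau\oP(s)\subset\BB\oP(s).$$
We write $\tau$ as a word, for example $\BB^{XE}$.

\begin{lemma}\label{LEMFiltrations}
Let $s$ be stable. The following identifications are natural in $\oP$.
\begin{enumerate}
\item Let $\tau=X$ or $\tau=XE$, and filter $\BB^{\tau H}\oP(s)$ by the number of open edges. The associated graded complex is
$$\bigoplus_\delta\Big(\det\delta\ot\bigotimes_v\BB^\tau\oP(s_v)\Big)_{\Aut\delta},$$
where $\delta$ runs over the graphs of type $s$ with only open edges.
\item Filter $\BB^{XE}\oP(s)$ by the number $j$ of edges of kind $E$. The $j$-th graded piece is
$$\big(\det[j]\ot\BB^X\oP(s^{(j)})\big)_{\Sigma_j},\qquad 0\leq j\leq b_0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given $\gamma$, contract all its closed edges to obtain $\delta$.
Cutting the open edges of $\gamma$ instead gives, for each vertex $v$ of $\delta$, a graph $\gamma_v$ of type $s_v$ with edges of kinds in $\tau$.
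The graph $\gamma$ is recovered by inserting the $\gamma_v$ into $\delta$.
An isomorphism of graphs $\gamma$ is an isomorphism of the graphs $\delta$ together with compatible isomorphisms of the $\gamma_v$.
In the graded complex only the edges of the $\gamma_v$ are contracted.

2. As $s$ is stable, no edge joins two vertices of type $\dsc$.
Deleting the $j$ vertices of this type leaves a graph of type $s^{(j)}$ with edges of kind $X$, determined up to the numbering of its $j$ new legs.
In the graded complex only the edges of this graph are contracted.
\end{proof}

\subsection{The modular operad of stable bordered surfaces}

A nodal bordered Riemann surface can have three kinds of nodes.
A node of kind $X$ is an interior node.
At a node of kind $H$ two boundary points are identified.
A node of kind $E$ is a boundary circle without marked points which has shrunk to a point.
The type of a nodal surface is the type of its smoothing, so nodes of kind $E$ count as empty cycles.
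The surface is stable if its automorphism group is finite.

For stable $s$, let $\Mb_s$ be the moduli space of stable surfaces of type $s$, and let $\M_s$ be the locus of smooth ones.
The empty boundary components are not labelled.
If $b=0$, these are the usual spaces $\Mb_{g,|C|}$ and $\M_{g,|C|}$.

\begin{theorem}[Liu \cite{Liu}; see also \cite{HVZ}]\label{THMLiu}
$\Mb_s$ is a compact connected Hausdorff space underlying an orbifold with corners of dimension
$$d=6g-6+3b+2|C|+|O|.$$
Its boundary consists of the surfaces with a node of kind $H$ or $E$.
Gluing two marked points of the same colour to a node, and declaring an interior marked point to be a node of kind $E$, are continuous maps of these spaces.
\end{theorem}

In the references the boundary components are labelled, and our spaces are the quotients by $\Sigma_{b_0}$.
Gluing makes the spaces $\Mb_s$ into a topological modular operad $\Mb$.
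We extend it to an operad $\Mb'$ by letting $\Mb_\dsc$ and $\Mb_\ann$ be points.
Composition with $\Mb_\dsc$ turns an interior marked point into a node of kind $E$.

\begin{definition}
The shuffle product makes $S_*(\Mb)$ and $S_*(\Mb')$ into dg modular operads.
Put
$$\oG:=\feyn S_*(\Mb),\qquad \oG':=\feyn S_*(\Mb').$$
The augmentations $S_*(\Mb_s)\to\fld$ induce injective morphisms of twisted modular operads
$$\varphi:\feyn\oQOC\to\oG,\qquad \varphi':\feyn\oQOC'\to\oG',$$
which we call the \emph{string vertices}.
For stable $s$, we also write
$$\varphi^\tau:\oF^\tau(s)\to\oG^\tau(s)$$
for the dual of $\BB^\tau S_*(\Mb')(s)\to\BB^\tau\oQOC'(s)$.
Thus $\varphi=\varphi^{XH}$ and $\varphi'=\varphi^{XEH}$.
\end{definition}

The generator of type $s$ is sent to the constant function $1$ on $\Mb_s$, the Poincar\'e dual of the fundamental chain.
The next lemma is the usual resolution attached to a normal crossing boundary, as used for closed surfaces in \cite{Deligne,GK}.

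\begin{lemma}\label{LEMResolution}
Let $s$ be stable, and let $U^\tau_s\subset\Mb_s$ be the open set of surfaces having no node of a kind in $\tau$.
Then
$$H^*(\oG^\tau(s))\cong H^*_c(U^\tau_s).$$
In particular, $H^k(\oG'(s))\cong H^k_c(\M_s)\cong H_{d-k}(\M_s;\ori)$.
\end{lemma}

\begin{proof}
Put $\Mb_\gamma:=\prod_v\Mb_{s_v}$ and let $\pi_\gamma:\Mb_\gamma\to\Mb_s$ be the gluing map.
A stable surface can be cut at any set of its nodes; at a node of kind $E$ this means detaching a copy of $\dsc$.
Cutting is inverse to gluing.
Hence the points of $\coprod_\gamma\Mb_\gamma/\Aut\gamma$ are the isomorphism classes of stable surfaces of type $s$ with a chosen set of nodes, and the kinds of the edges are those of the chosen nodes.
In particular, $\pi_\gamma$ has finite fibres.

Consider the complex of sheaves $\sK$ on $\Mb_s$ with
\begin{equation}\label{EQSheaf}
\sK^p:=\bigoplus_\gamma\big((\det\gamma)^{\#}\ot\pi_{\gamma*}\fld\big)^{\Aut\gamma},
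\end{equation}
where $\gamma$ has $p$ edges, all of kinds in $\tau$.
The differential is the alternating sum of the pull-backs along edge contractions.

The complex $\oG^\tau(s)$ computes the hypercohomology of $\sK$.
Indeed, the Eilenberg--Zilber theorem lets us replace $(\bigotimes_vS_*(\Mb_{s_v}))^{\#}$ by the singular cochains of $\Mb_\gamma$.
This space is compact, Hausdorff and locally contractible.
So its cochains may in turn be replaced by the global sections of their sheafification, which is a soft resolution of $\fld$.
Both replacements are natural for the gluing maps.
Finally, $\pi_{\gamma*}$ is exact and preserves softness, because $\pi_\gamma$ is proper with finite fibres.

Let $x$ be a stable surface and $I$ the set of its nodes of kinds in $\tau$.
By the first paragraph, the stalk $\sK^p_x$ consists of the $\Aut x$-invariant alternating functions on $I^p$.
Thus $\sK_x$ is the invariant part of the augmented cochain complex of the simplex with vertex set $I$.
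It is acyclic if $I\neq\emptyset$, and it is $\fld$ in degree $0$ if $I=\emptyset$.
So $\sK$ resolves the extension by zero of the constant sheaf on $U^\tau_s$.
The last isomorphism of the lemma is Poincar\'e duality.
\end{proof}

\begin{remark}\label{REMSewing}
The operations on $H^*(\oG')$ are the familiar sewing operations.
Let $\gamma$ have one edge, and let $Y\subset\Mb_s$ be the stratum of surfaces with just the corresponding node.
The operation along $\gamma$ comes from a map of complexes of sheaves, both exact outside $\M_s\cup Y$.
On this open set, $\sK$ is the complex $\fld\to\fld_Y$, and the map is the transfer into its second term.
So, up to normalization, the operation is the transfer to $H^*_c(Y)$ followed by the connecting map $H^*_c(Y)\to H^{*+1}_c(\M_s)$.
For the kinds $H$ and $E$, this is Poincar\'e dual to pushing a cycle from a boundary face into the interior.
For the kind $X$ it is dual to taking the normal circle bundle over a cycle, that is, to sewing with all twist angles.
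\end{remark}

\subsection{Two vanishing results}

For an orbifold with corners $V$, Poincar\'e--Lefschetz duality gives $H^k_c(V)\cong H_{\dim V-k}(V,\partial V;\ori)$.
Consequently,
\begin{equation}\label{EQDuality}
H^*_c(V)=0\quad\text{if }\partial V\to V\text{ is a weak equivalence of orbispaces.}
\end{equation}
We apply this to two partial compactifications of $\M_s$.
The first is $\Nb_s:=U^{XE}_s$, in which only nodes of kind $H$ occur.

\begin{theorem}[Costello \cite{Costello}, Sections 2 and 3]\label{THMCostello}
Let $s$ be stable with $b\geq1$.
If $s$ is not elementary, then $\partial\Nb_s\to\Nb_s$ is a weak equivalence of orbispaces.
If $s$ is elementary, then $\Nb_s$ is a manifold with corners whose interior is an open cell.
\end{theorem}

By \eqref{EQDuality},
\begin{equation}\label{EQCostello}
H^*_c(\Nb_s)=0\quad\text{if } b\geq1 \text{ and } s \text{ is not elementary.}
\end{equation}
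The second space is $\M^+_s:=U^{XH}_s$, in which only nodes of kind $E$ occur.

\begin{lemma}\label{LEMShrink}
If $s$ is stable and $b_0\geq1$, then $H^*_c(\M^+_s)=0$.
Hence $\oG(s)$ is acyclic.
\end{lemma}

\begin{proof}
Assume first that $e(s)>0$.
Give each surface the hyperbolic metric with geodesic boundary and with cusps at the interior marked points and at the nodes.
The orbifold $\M^+_s$ is the quotient of the Teichm\"uller space $T$ of such surfaces by the mapping class group.
Use Fenchel--Nielsen coordinates on $T$.
The lengths of the empty boundary components range over $[0,\infty)$, the value $0$ standing for a node.
All other lengths range over $(0,\infty)$ and the twists over $\R$.
The positions of $m\geq1$ marked points on a boundary component, lifted to its universal cover, range over an open $m$-cell.
Thus
$$T\cong[0,\infty)^{b_0}\times\R^{d-b_0}.$$
Both $T$ and $\partial T$ are contractible, so \eqref{EQDuality} applies.

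If $e(s)\leq0$, stability forces $O\neq\emptyset$.
Then $s$ is an annulus with one empty cycle and $C=\emptyset$.
Write the surfaces as $\{\rho\leq|z|\leq1\}$, with the marked points on the outer circle.
This gives $\M^+_s\cong[0,1)\times\R^{|O|-1}$, and \eqref{EQDuality} applies again.
The last claim follows from Lemma \ref{LEMResolution}.
\end{proof}

\section{\texorpdfstring{The operad $\oQC$ and related moduli spaces}{The operad QC and related moduli spaces}}

The types with $b=0$ span the closed operad $\oQC$, up to reindexing the genus.
Their graphs are the usual stable graphs, all edges have kind $X$, and $\varphi=\varphi'$.
We recall what is known in this case.

Let $t$ be such a type, with $n$ closed ends.
Filtering $\oG(t)$ by the number of edges gives the spectral sequence of the resolution \eqref{EQSheaf},
$$E_1^{p,q}=\bigoplus_{\gamma\text{ with }p\text{ edges}}\big((\det\gamma)^{\#}\ot H^q(\Mb_\gamma)\big)^{\Aut\gamma}\ \Longrightarrow\ H^{p+q}_c(\M_{g,n}).$$
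This is Deligne's weight spectral sequence \cite{Deligne}; for this form of it see \cite{GK,PW}.
It degenerates at $E_2$, with $E_2^{p,q}=\mathrm{gr}^W_qH^{p+q}_c(\M_{g,n})$.
Since each $\Mb_\gamma$ is connected, the row $q=0$ is $\feyn\oQOC(t)$, and $\varphi$ induces the edge homomorphism.
In our notation the result reads as follows.

\begin{theorem}[Deligne; Chan, Galatius and Payne \cite{CGP1,CGP2}]\label{THMClosed}
If $t$ is stable with $b=0$, then $\varphi$ maps $H^*(\feyn\oQOC(t))$ isomorphically onto $W_0H^*_c(\M_{g,n})\subset H^*(\oG(t))$.
\end{theorem}

\section{\texorpdfstring{The operad $\oQOC'$ and related moduli spaces}{The operad QOC' and related moduli spaces}}

\subsection{Graphs with closed edges}

\begin{proposition}\label{PROPClosedEdges}
Let $s$ be stable with $b\geq1$.
Then $\varphi^{XE}:\oF^{XE}(s)\to\oG^{XE}(s)$ is a quasi-isomorphism.
If $s$ is elementary, then $\oF^{XE}(s)=\fld$.
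Otherwise both complexes are acyclic.
\end{proposition}

\begin{proof}
All graphs in this proof have only closed edges.
We begin with an observation.
Suppose that a graph has at least one edge and that its type has $e\leq0$.
By \eqref{EQCaps} and the additivity of $e$, all its vertices are caps.
So it consists of two caps joined by an edge, and its type has $b=2$.
Hence \emph{neither a cap nor an elementary type is the type of a graph with an edge}.

Let $s$ be elementary.
Then the only graph is the corolla, so $\oF^{XE}(s)=\fld$ and $\oG^{XE}(s)$ is the cochain complex of $\Mb_s$.
For the same reason $\Mb_s=\Nb_s$, which is contractible by Theorem \ref{THMCostello}.
This settles the elementary case.

Let $s$ be not elementary.
Then $\oG^{XE}(s)$ is acyclic by Lemma \ref{LEMResolution} and \eqref{EQCostello}.
It remains to show that $\BB^{XE}\oQOC'(s)$ is acyclic.

Gluing along closed ends does not alter cycles, so each cycle of $s$ lies at one vertex of the graph.
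Number the empty cycles of $s$, and let $\widetilde B$ be the bar complex of graphs whose empty cycles carry these numbers.
Then $\BB^{XE}\oQOC'(s)=\widetilde B_{\Sigma_{b_0}}$, so it suffices to treat $\widetilde B$.
Fix one cycle $\co$ of $s$ and write
$$\widetilde B=B_0\oplus B_1,$$
where $B_1$ is spanned by the graphs in which the vertex carrying $\co$ is a cap, and $B_0$ by the others.
By the observation, contracting an edge never creates a cap.
Hence $B_0$ is a subcomplex.

In a graph from $B_1$, the closed half-edge at the cap carrying $\co$ belongs to an edge, since otherwise $s$ would be a cap and thus elementary.
Contracting this edge gives a graph from $B_0$.
Contracting any other edge gives a graph from $B_1$.
So the component $\kappa:B_1\to B_0$ of the differential is the contraction of this one edge.

We construct the inverse of $\kappa$.
Take a graph from $B_0$, and let $v$ be the vertex carrying $\co$.
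Replace $\co$ at $v$ by a new closed half-edge, and join it to a new cap carrying $\co$.
The modified vertex $v'$ has $e(s_{v'})=e(s_v)$, and we must check that it is admissible.
\begin{itemize}
\item If $e(s_v)>0$, then $s_{v'}$ is stable.
\item If $e(s_v)=0$, then $s_v$ is an annulus without closed ends, because it is not a cap. Then $s_{v'}$ is a cap.
\item If $e(s_v)<0$, then $s_v$ is a disc without closed ends. It is then the whole graph and $s$ is elementary, which we have excluded.
\end{itemize}
This construction and the contraction are mutually inverse.
They identify the automorphism groups, because automorphisms fix $\co$ and hence the new edge.
Thus $\kappa$ is an isomorphism, and its mapping cone $\widetilde B$ is acyclic.
\end{proof}

\subsection{\texorpdfstring{The cohomology of $\feyn\oQOC'$}{The cohomology of F(QOC')}}

A \emph{ribbon graph} is a graph with only open edges and only elementary vertices.
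Let $\oR(s)\subset\feyn\oQOC'(s)$ be the span of the ribbon graphs.
This is a subcomplex, since a graph of elementary type with one edge consists of two elementary vertices joined by an open edge.
It is the complex used by Costello in \cite{Costello}.

\begin{theorem}\label{THMPrime}
For every stable type $s$ with $b\geq1$, both maps
$$\oR(s)\hookrightarrow\feyn\oQOC'(s)\xrightarrow{\ \varphi'\ }\oG'(s)$$
are quasi-isomorphisms.
Hence
$$H^k(\feyn\oQOC'(s))\cong H^k_c(\M_s)\cong H_{d-k}(\M_s;\ori),$$
and these isomorphisms take the open and closed operadic operations to the sewing operations.
\end{theorem}

\begin{proof}
Filter the bar complexes by the number of open edges and apply Lemma \ref{LEMFiltrations}.1 with $\tau=XE$.
Let $\delta$ be a graph of type $s$ with only open edges.
Either $\delta$ is the corolla of type $s$, or each of its vertices has an open half-edge.
In both cases, every $s_v$ is stable and has a boundary component.
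By Proposition \ref{PROPClosedEdges} and the K\"unneth formula,
$$\bigotimes_v\BB^{XE}S_*(\Mb')(s_v)\to\bigotimes_v\BB^{XE}\oQOC'(s_v)$$
is a quasi-isomorphism.
It remains one after tensoring with $\det\delta$ and taking coinvariants.
So the map of bar complexes is a quasi-isomorphism, and so is its dual $\varphi'$.

The same proposition shows that the summand of $\delta$ in the graded complex of $\feyn\oQOC'(s)$ is acyclic unless all vertices of $\delta$ are elementary.
If they are, the summand is spanned by $\delta$ alone.
These remaining summands form the graded complex of $\oR(s)$.
Hence the first map is a quasi-isomorphism.

The last assertion follows from Lemma \ref{LEMResolution} and Remark \ref{REMSewing}, since $\varphi'$ is a morphism of twisted modular operads.
\end{proof}

\begin{example}
Let $s=\{\cyc{1},\cyc{2}\}^0_\emptyset$, so that $\M_s\cong S^1\times\R$.
There are four graphs.
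In degree $0$ there is the corolla.
In degree $1$ there are two caps joined by a closed edge, and a disc with an open loop.
In degree $2$ there is a trivalent ribbon graph.
The cohomology is $\fld$ in degrees $1$ and $2$.
The differential of the corolla makes the two graphs of degree $1$ proportional in cohomology, which is a form of the Cardy condition.
By Theorem \ref{THMPrime}, closed edges can be traded for open ones in every cocycle of every stable type with a boundary.
\end{example}

\subsection{Relation to closed surfaces}

The cohomology of $\M_{g,n}$ which the closed types miss reappears when one closed end is replaced by a boundary component.

\begin{corollary}\label{CORCapping}
Let $t$ be a stable type with $b=0$ and $n\geq1$ closed ends, and let $s$ be obtained by replacing one closed end by an empty cycle.
Composition with the generator $\dsc$ is an isomorphism $H^k(\oG'(t))\to H^{k+1}(\oG'(s))$.
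Consequently
$$H^{k+1}(\feyn\oQOC'(s))\cong H^k_c(\M_{g,n}),$$
and composition with $\dsc$ maps $H^k(\feyn\oQOC'(t))$ isomorphically onto the weight zero part of this space.
\end{corollary}

\begin{proof}
A graph of type $s$ has at most one edge of kind $E$.
The graphs which have one correspond bijectively to the graphs of type $t$, with the same automorphisms.
This gives an exact sequence
$$0\to\oG'(t)\to\oG'(s)\to\oG(s)\to0,$$
whose first map has degree $1$ and is the composition with $\dsc$.
The last term is acyclic by Lemma \ref{LEMShrink}.
The rest follows from Theorems \ref{THMClosed} and \ref{THMPrime}.
\end{proof}

\section{\texorpdfstring{The operad $\oQOC$ and related moduli spaces}{The operad QOC and related moduli spaces}}

\subsection{Surfaces with shrunken boundary}

In $\oQOC$ an empty cycle cannot be split off onto a cap.
We show that the resulting failure of $\varphi$ to be a quasi-isomorphism is concentrated on the surfaces whose whole boundary has shrunk.

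\begin{definition}
For stable $s$, let $Z_s\subset\Mb_s$ be the closed set of surfaces with $b$ nodes of kind $E$.
Thus
$$Z_s=\emptyset\ \text{ if }O\neq\emptyset,\qquad Z_s\cong\Mb_{s^{(b)}}/\Sigma_b\ \text{ if }O=\emptyset.$$
These spaces form a suboperad $Z$ of $\Mb$.
Put $\oG_Z:=\feyn S_*(Z)$ and $\oF_Z:=\feyn H_0(Z)\subset\oG_Z$.
Restriction of cochains is a surjective morphism of twisted modular operads $r:\oG\to\oG_Z$.
\end{definition}

If $O\neq\emptyset$, then $\oG_Z(s)=0$.
If $O=\emptyset$, only graphs with edges of kind $X$ contribute to $\oG_Z(s)$, so $r$ factors through $\oG^X(s)$ and $\oF_Z(s)=\oF^X(s)$.
We regard the maps $\varphi^\tau$ as inclusions.

\begin{proposition}\label{PROPLocalize}
For every stable $s$, the map
$$\oG(s)/\feyn\oQOC(s)\to\oG_Z(s)/\oF_Z(s)$$
induced by $r$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
\textbf{First step.}
We show that $\varphi^X$ is a quasi-isomorphism for all stable $s$ with $O\neq\emptyset$, by induction on $b_0$.
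Filter the map $\BB^{XE}S_*(\Mb')(s)\to\BB^{XE}\oQOC'(s)$ as in Lemma \ref{LEMFiltrations}.2.
For $j\geq1$, the type $s^{(j)}$ has an open end and fewer empty cycles than $s$.
So the map is a quasi-isomorphism on the graded pieces with $j\geq1$; there are no such pieces if $b_0=0$.
By Proposition \ref{PROPClosedEdges}, it is a quasi-isomorphism on the whole complexes.
Hence it is one on the piece $j=0$, where its dual is $\varphi^X$.

\textbf{Second step.}
Let $s$ be any stable type, and apply Lemma \ref{LEMFiltrations}.1 with $\tau=X$.
If $\delta$ has an edge, each of its vertices has an open half-edge.
By the first step, $\varphi$ is then a quasi-isomorphism on the summand of $\delta$.
The summand of the corolla is $\varphi^X$.
Therefore the projection
$$\oG(s)/\feyn\oQOC(s)\to\oG^X(s)/\oF^X(s)$$
is a quasi-isomorphism.
If $O\neq\emptyset$, its target is acyclic by the first step, and the proposition follows in this case.

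\textbf{Third step.}
Let $O=\emptyset$.
Since $\oF^X(s)=\oF_Z(s)$, it remains to show that $\oG^X(s)\to\oG_Z(s)$ is a quasi-isomorphism.
For a graph $\gamma$ with edges of kind $X$ we have $\pi_\gamma^{-1}(Z_s)=\prod_vZ_{s_v}$.
As in Lemma \ref{LEMResolution}, the complex $\oG_Z(s)$ therefore computes the hypercohomology of the restriction of $\sK$ to $Z_s$, where $\tau=X$.
Our map induces the restriction
$$H^*_c(U^X_s)\to H^*_c(U^X_s\cap Z_s).$$
So we need $H^*_c(U^X_s\setminus Z_s)=0$.

Stratify $U^X_s\setminus Z_s$ by the number $j<b$ of nodes of kind $E$.
The locus with at least $j$ such nodes is closed.
The closed map $\Mb_{s^{(j)}}/\Sigma_j\to\Mb_s$ is bijective over the $j$-th stratum, and it identifies this stratum with $\Nb_{s^{(j)}}/\Sigma_j$.
The stable type $s^{(j)}$ has a boundary component but no open end, so it is not elementary.
By \eqref{EQCostello}, all strata have vanishing $H^*_c$.
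The long exact sequences of compactly supported cohomology give the same for their union.
\end{proof}

\subsection{\texorpdfstring{The cohomology of $\feyn\oQOC$}{The cohomology of F(QOC)}}

\begin{theorem}\label{THMStable}
For every stable type $s$, with $n=|C|$, the cohomology of $\feyn\oQOC(s)$ is given by \eqref{EQTable}.
If $s$ has an open end, then $\varphi:\feyn\oQOC(s)\to\oG(s)$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
The case $b=0$ is Theorem \ref{THMClosed}.

The type has an open end exactly when $b_0<b$.
Then $\oG_Z(s)=0$, so $\varphi$ is a quasi-isomorphism by Proposition \ref{PROPLocalize}.
By Lemma \ref{LEMResolution}, the cohomology is $H^*_c(\M^+_s)$.
If $b_0=0$, then $\M^+_s=\M_s$.
If $b_0>0$, the cohomology vanishes by Lemma \ref{LEMShrink}.

Let $0<b_0=b$.
Now $\oG(s)$ is acyclic by Lemma \ref{LEMShrink}, so Proposition \ref{PROPLocalize} gives
\begin{equation}\label{EQShift}
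H^k(\feyn\oQOC(s))\cong H^{k-1}\big(\oG_Z(s)/\oF_Z(s)\big).
\end{equation}
Put $t:=s^{(b)}$.
A graph of type $t$ gives a graph of type $s$, by replacing each leg in $[b]$ with an empty cycle at the same vertex.
Together with the quotient maps $\Mb_{t_v}\to Z_{s_v}$, this defines a $\Sigma_b$-invariant map of bar complexes.
Its dual
$$\oG_Z(s)\to\oG(t)^{\Sigma_b}$$
restricts to an isomorphism $\oF_Z(s)\cong\feyn\oQOC(t)^{\Sigma_b}$.
It comes from a map of the resolutions \eqref{EQSheaf}, given in degree $0$ by pull-back along $\Mb_t\to Z_s$.
So on cohomology it is the isomorphism $H^*_c(\M_t/\Sigma_b)\cong H^*_c(\M_t)^{\Sigma_b}$.
Hence the right-hand side of \eqref{EQShift} is
$$H^{k-1}\big(\oG(t)/\feyn\oQOC(t)\big)^{\Sigma_b}.$$
By Theorem \ref{THMClosed}, this is $\big(H^{k-1}_c(\M_{g,n+b})/W_0\big)^{\Sigma_b}$.
\end{proof}

\begin{example}\label{EXTripod}
Let $s_3:=\{\emptyset\}^0_{[3]}$ be the disc with three closed ends.
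The space $H^1_c(\M_{0,4})$ has weight $0$, and $H^2_c(\M_{0,4})=\fld$ has weight $2$.
So the cohomology of $\feyn\oQOC(s_3)$ is $\fld$ in degree $3$.
As a check, there are $1,6,6,2$ graphs with $0,1,2,3$ edges, none with a nontrivial automorphism, and $1-6+6-2=-1$.
The two graphs with three edges are \emph{tripods}.
A tripod is a disc with three open ends, in one of the two cyclic orders, joined to three caps.
\end{example}

\begin{corollary}\label{CORNonformal}
The dg modular operad $S_*(\Mb)$ is not formal.
\end{corollary}

\begin{proof}
The bar complex preserves quasi-isomorphisms, as one sees by filtering by the number of edges.
The type $s_3$ is the only one with $O=\emptyset$, $C=[3]$ and $G=\frac32$.
So formality would make $\feyn H_*(\Mb)(s_3)$ quasi-isomorphic to the acyclic complex $\oG(s_3)$.
But $\feyn H_*(\Mb)(s_3)$ splits according to the total degree of the vertex decorations.
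Its summand of degree $0$ is $\feyn\oQOC(s_3)$, which is not acyclic.
\end{proof}

\section{Quantum open-closed homotopy algebras}

\subsection{Minimal models}

Let $A=A_o\oplus A_c$ be a sum of two finite dimensional dg vector spaces with symplectic forms $\omega_o,\omega_c$ of degree $-1$.
The twisted modular operad $\oEnd{A}$ consists of the multilinear forms on $A_o$ and $A_c$.
Its operations are the contractions with $\omega_o^{-1}$ and $\omega_c^{-1}$.
An algebra over a twisted modular operad is a morphism from it to $\oEnd{A}$.

By \cite{DJM}, an algebra over $\feyn\oQOC$ is a family of forms $f_s$ of degree $0$, indexed by the stable types and compatible with relabelling, which solves the master equation.
This equation says that $df_s$ is the sum, with symmetry factors, over the graphs of type $s$ with one edge, of the forms at the vertices contracted along the edge.
For $\feyn\oQOC'$ one uses all admissible types.
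An algebra over $\feyn\oQOC$ becomes one over $\feyn\oQOC'$ by setting $f_\dsc=f_\ann=0$.

A \emph{minimal model} of a twisted modular operad $\mathcal T$ is a quasi-isomorphism to $\mathcal T$ from an operad which is free when the differential is forgotten, and whose generators can be ordered so that the differential of each is a sum of nontrivial composites of earlier ones.
An algebra over the minimal model is called a \emph{strongly homotopy $\mathcal T$-algebra}.

\begin{definition}
Let $\oG_\flat:=r^{-1}(\oF_Z)\subset\oG$.
Let $\oG'_\flat(s):=\oG'(s)$ if $b\geq1$, and let $\oG'_\flat(s)$ be the image of $\varphi'$ if $b=0$.
\end{definition}

Both are suboperads.
For $\oG_\flat$ this holds because $r$ is a morphism.
For $\oG'_\flat$ it holds because a composite has $b=0$ only if all its factors do.
Thus $\oG'_\flat$ consists of all chains on the moduli spaces of bordered surfaces and of the weight zero chains on those of closed surfaces.

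\begin{theorem}\label{THMAlgebras}
The string vertices
$$\feyn\oQOC\to\oG_\flat,\qquad\feyn\oQOC'\to\oG'_\flat$$
are minimal models.
Hence the solutions of the open-closed master equation without, respectively with, the unstable vertices are the strongly homotopy algebras over $\oG_\flat$, respectively $\oG'_\flat$.

In particular, for each stable $s$ with $b\geq1$, such a solution assigns to every class in $H_{d-k}(\M_s;\ori)$ a multilinear form of degree $k$ on $H^*(A)$.
The assignment takes open and closed sewing to contraction with $\omega_o^{-1}$ and $\omega_c^{-1}$.
It depends only on $\omega_o$ and on the vertices of elementary type.
\end{theorem}

\begin{proof}
Both Feynman transforms are free, with one generator for each type.
The differential of a generator is a sum of graphs with one edge, and their vertices have strictly smaller $w+G$.

By Proposition \ref{PROPLocalize}, the surjection $\oG/\feyn\oQOC\to\oG_Z/\oF_Z$ is a quasi-isomorphism.
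Its kernel $\oG_\flat/\feyn\oQOC$ is therefore acyclic.
The map $\feyn\oQOC'(s)\to\oG'_\flat(s)$ is an isomorphism if $b=0$ or $s$ is unstable.
In all other cases it is a quasi-isomorphism by Theorem \ref{THMPrime}.

An algebra $\alpha:\feyn\oQOC'\to\oEnd{A}$ induces a morphism $H^*(\alpha):H^*(\feyn\oQOC')\to\oEnd{H^*(A)}$.
Theorem \ref{THMPrime} identifies its source in the types with $b\geq1$.
It also represents every class there by a combination of ribbon graphs, and the value of $\alpha$ on these involves only $\omega_o$ and the elementary vertices.
\end{proof}

\subsection{An algebra which does not extend}

The operads $\oG_\flat$ and $\oG'_\flat$ cannot be replaced by $\oG$ and $\oG'$, even if one asks only for the existence of an extension, and only on cohomology.

\begin{theorem}\label{THMCounter}
There is an algebra $\alpha$ over $\feyn\oQOC$, with $\dim A_o=\dim A_c=6$ and zero differential, with the following property.
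The induced action of $H^*(\feyn\oQOC)$ on $A$ does not factor through $H^*(\oG)$, and that of $H^*(\feyn\oQOC')$ does not factor through $H^*(\oG')$.
In particular, neither $\varphi$ nor $\varphi'$ has a left inverse up to homotopy.
\end{theorem}

\begin{proof}
Indices range over $1,2,3$.
Let $A_o$ have basis vectors $p_i$ of degree $0$ and $q_i$ of degree $1$.
Let $A_c$ have basis vectors $u_i$ of degree $-1$ and $v_i$ of degree $2$.
Put $\omega_o(p_i,q_j)=\omega_c(u_i,v_j)=\delta_{ij}$.
To the disc $\{\cyc{1,2,3}\}^0_\emptyset$ and to the cap with one open end we assign the forms
$$\mu(p_i,p_j,p_k):=\epsilon_{ijk},\qquad\nu(q_j;u_i):=\delta_{ij},$$
where $\epsilon$ is the antisymmetric symbol.
All other values on basis vectors are zero, and so are the forms of all other types.
Both forms have degree $0$, and $\mu$ is cyclically symmetric.

We check the master equation.
Each term of $\omega_c^{-1}$ contains some $v_i$, so closed edges contribute zero.
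Each term of $\omega_o^{-1}$ contains one $p_i$ and one $q_i$.
So an open edge contributes only if it joins a vertex $\mu$ to a vertex $\nu$.
The resulting type is the cap with two open ends.
It has two such graphs, one for each cyclic order at $\mu$.
On $(p_j,p_k;u_i)$ they give $\pm(\epsilon_{ijk}+\epsilon_{ikj})=0$, the sign being common because the $p_i$ are even.
Thus $\alpha$ is an algebra.

Let $\theta$ be a tripod from Example \ref{EXTripod}.
None of its vertices can be split, so it is a cocycle in both Feynman transforms.
We have
$$\alpha(\theta)(u_1,u_2,u_3)=\pm\mu(p_1,p_2,p_3)\neq0.$$

Since $H^*(\oG(s_3))=0$ by Lemma \ref{LEMShrink}, the action does not factor through $H^*(\oG)$.
Suppose it factors through a morphism $\beta:H^*(\oG')\to\oEnd{A}$ of twisted modular operads.
By Corollary \ref{CORCapping}, the class of $\varphi'(\theta)$ is the composite of a class $y\in H^2_c(\M_{0,4})$ with $\dsc$.
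Then $\alpha(\theta)$ is the contraction of $\beta(y)$ with $f_\dsc=0$.
This is a contradiction.
\end{proof}

\begin{remark}
In terms of the action, the example is the matrix model $\operatorname{tr}X_1[X_2,X_3]$, with its three translation symmetries coupled to closed ghost fields.
In a theory defined on all moduli spaces, the tripod amplitude is a closed four-point amplitude with the boundary state inserted.
It must then vanish if the boundary state does.
The master equation imposes this relation only for the classes of weight zero.
\end{remark}

\subsection{Further questions}

Let $\alpha$ be an algebra over $\feyn\oQOC$.
By Lemma \ref{LEMShrink}, its values on the classes in the last line of \eqref{EQTable} are obstructions to extending it to $\oG$.
We have shown that the simplest of them can be nonzero.
We do not know which of the others are nonzero on some finite dimensional algebra, and we have not characterized the algebras which do extend.

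Theorem \ref{THMPrime} shows that no nonzero class of the ribbon graph complex becomes exact in $\feyn\oQOC'$.
So these classes give no universal linear obstruction to completing a cyclic $A_\infty$ algebra to a quantum open-closed homotopy algebra with a boundary state.
Our methods do not decide whether a suitable space $A_c$ always exists.

\end{document}
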